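\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\begin{document}
\title{A sharp bound on off-diagonal long-range order in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much off-diagonal long-range order a lattice electron system
can have in a uniform magnetic field. The only hypothesis is that the state is
invariant under magnetic translations; the factorization of the density matrix
used in earlier derivations of the Meissner effect is not needed. For every
dimension, flux and box size, we find the largest possible eigenvalue of the
two-particle density matrix up to constants. In the thermodynamic limit the
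result is exact: at filling $\nu$ the maximal condensate fraction is
$(1-\nu)/q$ for a flux $(p/q)hc/2e$ per plaquette, and zero for an irrational
flux. In a weak field, a box with condensate fraction $f$ is threaded by at
most $O(1/f)$ flux quanta, whatever its size.
\end{abstract}
\maketitle

Macroscopic coherence can be read off from the reduced density matrices of a
many-body state. For bosons this goes back to Penrose and Onsager, who
identified condensation with an eigenvalue of $\rho_1$ proportional to the
particle number $N$ \cite{penrose}. For fermions the relevant matrix is
$\rho_2$. Yang proposed an eigenvalue of order $N$, or off-diagonal long-range
order (ODLRO), as the criterion for superconductivity. He also found its
largest possible value, which is $(1-\nu)N+O(1)$ when a fraction $\nu$ of the
orbitals is filled \cite{yang1}.

Sewell showed that in the continuum ODLRO excludes a uniform magnetic field
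\cite{sewell}, and his argument was carried over to flux quantization and to
slowly varying fields \cite{nieh,au}. On the square lattice, Piguet, Wang and
Gruber found that the flux per plaquette must be a multiple of $hc/2e$
\cite{pwg}. These proofs assume that $\rho_2$ factorizes at large distances
into a single product of wave functions. Rampp and Schmalian allowed a sum of
$g$ degenerate products and obtained multiples of $hc/2eg$ \cite{rampp}. This
agrees with the multicomponent order parameters of Hofstadter superconductors
\cite{shaffer}. In all these derivations a fixed finite number of condensates
is put in at the start. They give no bound on the size of the condensate and
no estimate for a finite sample.

More is now known about the large eigenvalues of $\rho_2$. Christiansen bounded
its Hilbert--Schmidt norm by $\sqrt5N$ \cite{christiansen}, and Reuvers showed
that it agrees with a mixture of BCS condensates up to a bounded operator
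\cite{reuvers}. On a torus commensurate with a rational flux, these results can
be combined with the exact degeneracy imposed by the magnetic translations. No
such degeneracy is available for an irrational flux, or for a box, which the
translations do not map to itself. Here we treat every flux and every box, in
any dimension. We show that the possible amount of ODLRO is governed by how
well the flux is approximated by rational numbers, and that states of the
$\eta$ pairing type \cite{yang2} reach the bound.

We work on $\Z^d$, $d\ge2$, with an even number $s$ of orbitals per cell, spin
included. A typical hamiltonian, with $s=2$, is
\begin{equation}
H=\sum_{x,\sigma}\sum_{j=1}^d t_j\left(e^{i\theta^j_x}
c^\dagger_{x+e_j,\sigma}c_{x,\sigma}+{\rm h.c.}\right)+H_{\rm int},
\label{ham}
\end{equation}
but only its symmetry will be used. The field is described by the real
antisymmetric matrix $\Theta$, where $\Theta_{jk}$ is the flux through the
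$(j,k)$ face of a cell in units of $hc/2e$.

The magnetic translations \cite{zak} are one-electron unitaries
$\tau_1,\dots,\tau_d$. The operator $\tau_j$ carries the orbitals of cell $x$ to
those of cell $x+e_j$, and $\tau_j\tau_k=e^{i\pi\Theta_{jk}}\tau_k\tau_j$. Let
$A$ be any real matrix with $A-A^T=\Theta$. The products
$\tau_1^{n_1}\cdots\tau_d^{n_d}$, multiplied by suitable phases, give operators
$\tau_n$, $n\in\Z^d$, and pair translations $U_n=\tau_n\otimes\tau_n$ with
\begin{equation}
\tau_m\tau_n=e^{i\pi m\cdot An}\tau_{m+n},\qquad
U_mU_n=e^{2\pi i\,m\cdot An}U_{m+n}.
\label{proj}
\end{equation}
Indeed, the bare products obey (\ref{proj}) with $A$ the lower triangular part
of $\Theta$, and a factor $e^{-i\pi n\cdot A'n/2}$ adds any symmetric matrix
$A'$ to $A$.

We call a state $\langle\cdot\rangle$ of the infinite system \emph{invariant}
if the magnetic translations preserve the averages of all local observables
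that conserve the electron number. This is the symmetry used in
Refs.~\cite{sewell,pwg,rampp}. Periodic fields and commensurate vortex
lattices are included by taking their period as the cell.

In an invariant state the box $\Lambda_L=\{0,\dots,L-1\}^d$ contains on average
$N_L=s\nu L^d$ electrons, and we take $0<\nu<1$. For an antisymmetric function
$\Phi_{ij}$ of two orbitals of the box, $\rho_2$ is defined by
\begin{equation}
\langle\Phi|\rho_2|\Phi\rangle=\langle B^\dagger(\Phi)B(\Phi)\rangle,\qquad
B^\dagger(\Phi)=\sum_{i,j}\Phi_{ij}c_i^\dagger c_j^\dagger .
\end{equation}
Pairs of any size, spin and symmetry are allowed. Let $\lambda_L$ be the largest
eigenvalue of $\rho_2$, so that $\lambda_L/N_L$ is the condensate fraction. Let
$\lambda_L^{\max}$ be the supremum of $\lambda_L$ over all invariant states with
the given $\Theta$ and $\nu$.

Write $\dz{\alpha}$ for the distance from $\alpha$ to the nearest integer, and
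put
\begin{equation}
R_L=\#\left\{n\in\Z^d:\ |n_j|\le L\ \text{ and }\ \dz{(\Theta n)_j}\le 1/L
\ \text{ for all }j\right\}.
\end{equation}
Our main result is that, for every $\Theta$, every $\nu$ and every $L\ge3$,
\begin{equation}
c_d\,(1-\nu)N_L\sqrt{\frac{R_L}{L^d}}\ \le\ \lambda_L^{\max}\ \le\
C_d\,(1-\nu)N_L\sqrt{\frac{R_L}{L^d}}+10 .
\label{main}
\end{equation}
Here and below, $c_d$ and $C_d$ are positive constants that depend only on $d$
and may change from line to line. In the thermodynamic limit we obtain the
exact value
\begin{equation}
\lim_{L\to\infty}\frac{\lambda_L^{\max}}{N_L}=
\begin{cases}
(1-\nu)/q&\text{if all }\Theta_{jk}\text{ are rational},\\
0&\text{otherwise},
\end{cases}
\label{limit}
\end{equation}
where $q^2$ is the index in $\Z^d$ of the sublattice $\{n:\Theta n\in\Z^d\}$.

The number $q$ is an integer. By the Frobenius normal form \cite{newman}, a
rational antisymmetric form on a lattice can be written, in a suitable basis of
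that lattice, as
\begin{equation}
\sum_i\frac{p_i}{q_i}\,(n_{2i-1}x_{2i}-n_{2i}x_{2i-1}),
\label{frob}
\end{equation}
with reduced fractions $p_i/q_i$. Applied to $n\cdot\Theta x$ this gives
$q=\prod_iq_i$. For $d=2$ and $d=3$, $q$ is the least common denominator of the
$\Theta_{jk}$.

The upper bounds rest on two inequalities. The first says that a mixture of
many pair functions cannot be highly occupied. Consider any state of $M$
orbitals with mean electron number $N=\nu M$. Let $P\ge0$ be an operator of
trace one on antisymmetric pair functions, and let $K$ be its partial trace over
one electron. If $y=\Tr(P\rho_2)-2$ is positive, then
\begin{equation}
y^2\le(1-\nu)N\left(\|P\|\,y+4\|P\|+4\|K\|\right).
\label{fermi}
\end{equation}
A bound of this type, without $K$, also follows from the theorem of Reuvers
\cite{reuvers}. We give a short direct proof by the anticommutator method of
Bell \cite{bell}, in the form used by Christiansen \cite{christiansen}.

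Write $P=\sum_a|\Phi^a\rangle\langle\Phi^a|$ with orthogonal $\Phi^a$. Then
$p_a=\|\Phi^a\|^2\le\|P\|$ and
$K_{ij}=\sum_{a,k}\Phi^a_{ik}\overline{\Phi^a_{jk}}$. Put $B_a=B(\Phi^a)$ and
\[
\gamma_{ai}^\dagger=\sum_j\Phi^a_{ij}c_j^\dagger,\qquad
T_i=\sum_a\gamma_{ai}^\dagger B_a,\qquad
F_{ab}=\sum_i\gamma_{ai}^\dagger\gamma_{bi}.
\]
The operator $X=\sum_aB_a^\dagger B_a=\sum_ic_i^\dagger T_i$ has average $y+2$.
The anticommutation relations give
\begin{gather*}
[B_a,c_i^\dagger]=2\gamma_{ai},\qquad
[B_a,B_b^\dagger]=2p_a\delta_{ab}-4F_{ba},\\
\sum_i\{\gamma_{ai},\gamma_{bi}^\dagger\}=p_a\delta_{ab},\qquad
\sum_b\{\gamma_{bi},\gamma_{bj}^\dagger\}=K_{ji}.
\end{gather*}
In particular $G=\sum_aF_{aa}$ satisfies $0\le G\le1$, and
$\sum_i\{c_i^\dagger,T_i\}=2G$. Hence
\[
X-2\nu G=\sum_i\left[(1-\nu)c_i^\dagger T_i-\nu T_ic_i^\dagger\right].
\]
The left side has average at least $y$. Since
$(1-\nu)^2N+\nu^2(M-N)=(1-\nu)N$, the Schwarz inequality gives
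\begin{equation}
y^2\le(1-\nu)N\sum_i\langle\{T_i^\dagger,T_i\}\rangle .
\label{schwarz}
\end{equation}
In the anticommutator the terms with six fermion operators cancel, and we are
left with
\begin{align*}
\sum_i\{T_i^\dagger,T_i\}
&=\sum_ap_aB_a^\dagger B_a
+\sum_{a,b,i}\gamma_{ai}^\dagger[B_a,B_b^\dagger]\gamma_{bi}\\
&=\sum_ap_a(B_a^\dagger B_a+2F_{aa})-4\sum_{a,b}F_{ab}F_{ab}^\dagger
+4\sum_{a,i,j}K_{ji}\gamma_{ai}^\dagger\gamma_{aj}\\
&\le\|P\|(X+2)+4\|K\|.
\end{align*}
Together with (\ref{schwarz}), this proves (\ref{fermi}).

The second inequality says that averaging over magnetic translations produces
such a mixture. For any unitaries $U_n$ obeying (\ref{proj}), any density matrix
$\varrho$ and any summable weights $w_n\ge0$,
\begin{equation}
\Big\|\sum_nw_nU_n\varrho\,U_n^\dagger\Big\|^2\le
\sum_{z\in\Z^d}\Big|\sum_{m\in\Z^d}w_mw_{m+z}\,e^{-2\pi i\,m\cdot\Theta z}\Big|.
\label{spread}
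\end{equation}
By convexity it is enough to take $\varrho=|\Phi\rangle\langle\Phi|$. We use the
familiar device of doubling the Hilbert space. With
$Y=\sum_nw_nU_n\otimes U_n^\dagger$, every unit vector $\Psi$ satisfies
\[
\sum_nw_n|\langle\Psi|U_n|\Phi\rangle|^2
=\langle\Psi\otimes\Phi|Y|\Phi\otimes\Psi\rangle\le\|Y^\dagger Y\|^{1/2}.
\]
By (\ref{proj}), $U_m^\dagger U_{m+z}=e^{-2\pi i\,m\cdot Az}U_z$ and
$U_mU_{m+z}^\dagger=e^{2\pi i\,z\cdot Am}U_z^\dagger$. Therefore
\[
Y^\dagger Y=\sum_z\Big(\sum_mw_mw_{m+z}\,e^{-2\pi i\,m\cdot\Theta z}\Big)
U_z\otimes U_z^\dagger,
\]
and (\ref{spread}) follows from the triangle inequality. The same bound holds
for the $\tau_n$, with $\Theta/2$ in place of $\Theta$.

Now take an invariant state, and let $\Phi$ be a normalized eigenvector for
$\lambda_L$. For an integer $\ell\ge1$, set
\begin{equation}
P=\ell^{-d}\sum_{n\in\Lambda_\ell}U_n|\Phi\rangle\langle\Phi|U_n^\dagger .
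\label{P}
\end{equation}
This operator lives in the box $\Lambda_{L+\ell}$, and invariance gives
$\Tr(P\rho_2)=\lambda_L$. Its partial trace $K$ is the corresponding average of
a one-electron density matrix over the $\tau_n$.

To prove the upper bound in (\ref{main}) we take $\ell=L$ and introduce the
lattice
\begin{equation}
\cL=\left\{v(n,k)=\big(n/L,\ L(\Theta n-k)\big):\ n,k\in\Z^d\right\}
\subset\R^{2d}.
\end{equation}
It has covolume one, and $R_L$ is the number of its points in $[-1,1]^{2d}$.
Taking differences shows that any translate of $[0,1]^{2d}$ contains at most
$R_L$ of its points. Thus
\begin{equation}
c_dR_L\le\sum_{v\in\cL}e^{-\pi|v|^2}\le\sum_{v\in\cL}e^{-\pi|v|^2/8}\le C_dR_L .
\label{theta}
\end{equation}
The uniform weights in (\ref{P}) are bounded by
$w_n=e^{\pi d}L^{-d}e^{-\pi|n|^2/L^2}$, and increasing the weights can only
increase $\|P\|$ and $\|K\|$. Since $|m|^2+|m+z|^2=2|m+z/2|^2+|z|^2/2$, Poisson
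summation gives, for all $\xi\in\R^d$,
\[
\Big|\sum_mw_mw_{m+z}\,e^{-2\pi i\,m\cdot\xi}\Big|\le
\frac{C_d}{L^d}\,e^{-\pi|z|^2/2L^2}\sum_{k\in\Z^d}e^{-\pi L^2|\xi-k|^2/2}.
\]
We insert this in (\ref{spread}). For $P$ we have $\xi=\Theta z$, and the product
of exponentials is $e^{-\pi|v(z,k)|^2/2}$. For $K$ we have $\xi=\Theta z/2$, and
it is at most $e^{-\pi|v(z,2k)|^2/8}$. By (\ref{theta}), both $\|P\|$ and $\|K\|$
are at most $\kappa=C_d(R_L/L^d)^{1/2}$. Inequality (\ref{fermi}) in the box
$\Lambda_{2L}$ now reads $y^2\le b(y+8)$, with $b=(1-\nu)2^dN_L\kappa$. This
implies $y\le b+8$, which is the upper bound in (\ref{main}).

For rational $\Theta$ the exact constant is obtained by taking $\ell\ll L$. Let
$\kappa_\ell^2$ be the right side of (\ref{spread}) for the uniform weights on
$\Lambda_\ell$. The terms with $\Theta z\in\Z^d$ add up to the fraction of pairs
$m,n\in\Lambda_\ell$ with $\Theta(n-m)\in\Z^d$, which tends to $1/q^2$. For any
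other $z$, the sum over $m$ runs over a rectangle and one of its $d$ geometric
factors is bounded independently of $\ell$ and $z$. These terms are
$O(\ell^{-d-1})$, and at most $(2\ell)^d$ of them are nonzero. Hence
$\kappa_\ell\to1/q$. Using $\|P\|\le\kappa_\ell$ and $\|P\|,\|K\|\le1$ in
(\ref{fermi}), we get
\begin{equation}
\lambda_L\le(1-\nu)N_{L+\ell}\,\kappa_\ell+\sqrt{8N_{L+\ell}}+2 .
\end{equation}
Letting $L\to\infty$ and then $\ell\to\infty$ proves the upper bound in the
first line of (\ref{limit}). The second line will follow from (\ref{dioph})
below.

We turn to the lower bound in (\ref{main}). It requires a gauge in which many
translations leave a constant wave function on the box almost unchanged. We
claim that there are a matrix $A$ with $A-A^T=\Theta$ and a set $S\subset\Z^d$
such that
\begin{equation}
|S|\ge c_d\sqrt{L^dR_L},\qquad
\sum_j|n_j|\le\frac L6,\qquad \dz{n\cdot Ax}\le\frac16
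\qquad(n\in S,\ x\in\Lambda_L).
\label{gauge}
\end{equation}
The proof has three steps. We write $\det$ of a lattice for its covolume in its
linear span.

The first step is a descent of the kind used by Cassels and Schlickewei for
small zeros of quadratic forms \cite{cassels}. Let $J$ exchange the two halves
of $\R^{2d}$, and put $[v,v']=v\cdot Jv'$. Because $\Theta$ is antisymmetric,
\begin{equation}
[v(n,k),v(n',k')]=-n\cdot k'-n'\cdot k .
\label{form}
\end{equation}
The form is therefore integer valued on $\cL$, and $[v,v]$ is even. Call a
sublattice \emph{null} if the form vanishes identically on it. The vectors
$v(0,k)$ form a null sublattice of rank $d$. Among all null sublattices of rank
$d$, let $\cM$ be one with the smallest covolume $\Delta$, and let $E$ be its
span. Then $\cM=\cL\cap E$, the Euclidean complement of $E$ is $E^\perp=JE$, and
the form also vanishes on $E^\perp$.

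Let $v=v_\parallel+v_\perp\in\cL$, with $v_\parallel\in E$ and
$0\ne v_\perp\in E^\perp$. We show that $|v_\perp|\ge1$. The linear function
$u\mapsto[u,v]=u\cdot Jv_\perp$ on $E$ has norm $|v_\perp|$ and is integer valued
on $\cM$. Write $\cM=\cM_0\oplus\Z u_0$, where $\cM_0$ is its kernel and
$m=[u_0,v]\ge1$. The distance from $u_0$ to the span of $\cM_0$ is
$m/|v_\perp|$. Since $[v_\parallel,v_\perp]=[v,v]/2$ is an integer, the vector
\[
u_1=mv-[v_\parallel,v_\perp]\,u_0
=mv_\perp+\big(mv_\parallel-[v_\parallel,v_\perp]\,u_0\big)
\]
belongs to $\cL$. The term in parentheses lies in $E$ and is annihilated by
$[\,\cdot\,,v_\perp]$, so it lies in the span of $\cM_0$. It follows that
$\cM_0\oplus\Z u_1$ is null, of rank $d$ and of covolume $\Delta|v_\perp|^2$.
Minimality gives $|v_\perp|\ge1$.

The projection $\cL'$ of $\cL$ on $E^\perp$ is thus a lattice whose points are at
least one unit apart, so that $\vartheta=\sum_{u\in\cL'}e^{-\pi|u|^2}\le C_d$.
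The lattice $J\cL'$ is contained in the dual of $\cM$, and it equals this dual
because both have covolume $1/\Delta$. Poisson summation over each coset of
$\cM$ in $\cL$ gives $\sum_{v\in\cL}e^{-\pi|v|^2}\le\vartheta^2/\Delta$. By
(\ref{theta}),
\begin{equation}
\Delta\le C_d/R_L .
\label{Delta}
\end{equation}

In the second step we use $\cM$ to split the flux into a rational part and a
remainder. Put
\[
W=\{n:\ v(n,k)\in\cM\text{ for some }k\},\qquad \cN=\{k:\ v(0,k)\in\cM\}.
\]
Let $V$ be the span of $W$, $r$ its dimension, $\pi_V$ the orthogonal projection
on it, and $\overline W=V\cap\Z^d$. The lattice $\cN$ has rank $d-r$ and is
orthogonal to $W$ by (\ref{form}), so it spans $V^\perp$. Hence
$\beta n=\pi_Vk$, for $v(n,k)\in\cM$, defines a linear map $\beta$ of $V$. It is
antisymmetric by (\ref{form}), and $x\cdot\beta n=x\cdot k$ is an integer for
$x\in\overline W$ and $n\in W$.

Choose a basis of $\overline W$ in which $n\cdot\beta x$ has the form
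(\ref{frob}), and define in these coordinates
\[
\beta_0(n,x)=\sum_i\frac{p_i}{q_i}\,n_{2i-1}x_{2i},\qquad
W'=\{n\in\overline W:\ q_i\text{ divides }n_{2i-1}\text{ for all }i\}.
\]
Then $\beta_0$ is integer valued on $W'\times\overline W$. For $n\in W$, $q_i$
divides both $n_{2i-1}$ and $n_{2i}$. Comparing indices in $\overline W$ gives
$(\det W')^2\le\det W\det\overline W$.

The remainder $\delta=\pi_V\Theta-\beta$ is a real antisymmetric map of $V$. Let
$\xi_1(x),\dots,\xi_r(x)$ be the scalar products of $x\in\R^d$ with an
orthonormal basis of $V$ that brings $\delta$ to block form. For $n,x\in V$ we
then have $n\cdot\delta x=\delta_0(n,x)-\delta_0(x,n)$, where
\[
\delta_0(n,x)=\sum_{i\ge1}\delta_i\,\xi_{2i-1}(n)\,\xi_{2i}(x)
\]
with real numbers $\delta_i$. Put $h_i=(1+L^4\delta_i^2)^{1/2}$.

The part of $\cM$ with $n=0$ is $\{0\}\times L\cN$. Projecting $\cM$ orthogonally
to this part gives $\{(n/L,L\delta n):n\in W\}$. Moreover
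$\det\cN\ge\det(V^\perp\cap\Z^d)=\det\overline W$, where the equality holds
because $V^\perp\cap\Z^d$ is dual to the projection of $\Z^d$ on $V^\perp$.
Therefore
\begin{equation}
\Delta=L^{d-r}\det\cN\cdot L^{-r}\det W\prod_ih_i^2
\ \ge\ L^{d-2r}\Big(\det W'\prod_ih_i\Big)^2 .
\label{covol}
\end{equation}

In the third step we define $S$ and $A$. Let $\cB\subset V$ be the rectangular
box given by $|\xi_j|\le L/(6d)$ for all $j$ and $|\xi_{2i-1}|\le L/(6dh_i)$ for
all $i$. Put $S=W'\cap\cB$. By averaging, some translate of $\cB/2$ contains at
least ${\rm vol}(\cB/2)/\det W'$ points of $W'$, and their differences lie in
$S$. With (\ref{covol}) and (\ref{Delta}) this gives
\[
|S|\ge\frac{(L/6d)^r}{\det W'\prod_ih_i}\ge(6d)^{-d}\sqrt{L^d/\Delta}
\ge c_d\sqrt{L^dR_L}.
\]
If $r=0$, then $S=\{0\}$ and the same inequalities hold with $\det W'=1$. For
$n\in S$ and $x\in\Lambda_L$ we have $\sum_j|n_j|\le\sqrt d\,|n|\le L/6$. Since
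$|\delta_i|\le h_i/L^2$, we also have
\[
|\delta_0(n,x)|\le\frac1{6dL}\sum_i|\xi_{2i}(x)|
\le\frac{\sqrt d\,|x|}{6dL}\le\frac16 .
\]

The lattice $\overline W$ is a direct summand of $\Z^d$, so there is an integer
linear projection $\Pi$ of $\Z^d$ onto it. Set
$A_0(n,x)=\beta_0(\Pi n,\Pi x)+\delta_0(\Pi n,x)$. The antisymmetric form
$\Theta'(n,x)=n\cdot\Theta x-A_0(n,x)+A_0(x,n)$ vanishes on
$\overline W\times\overline W$. Define $A$ by
\[
n\cdot Ax=A_0(n,x)+\tfrac12\,\Theta'(n-\Pi n,\ x+\Pi x).
\]
The last term minus its transpose is
$\Theta'(n,x)-\Theta'(\Pi n,\Pi x)=\Theta'(n,x)$, so $A-A^T=\Theta$. For $n\in S$
the last term vanishes, and $n\cdot Ax$ differs from $\delta_0(n,x)$ by an
integer. This proves (\ref{gauge}).

We can now construct the states. Given $A$, we take as orbitals of cell $x$ the
images under $\tau_x$ of those of cell $0$. We group them into $s/2$ pairs,
created by
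$\eta^\dagger_{x\mu}=c^\dagger_{x\mu\uparrow}c^\dagger_{x\mu\downarrow}$. By
(\ref{proj}), the translation by $n$ sends $\eta^\dagger_{x\mu}$ to
$e^{2\pi i\,n\cdot Ax}\eta^\dagger_{x+n,\mu}$. For a function $\psi$ of modulus
one on $\Z^d$, consider the product state
\begin{equation}
|\Omega_\psi\rangle=\prod_{x,\mu}
\left(\sqrt{1-\nu}+\sqrt\nu\,\psi(x)\,\eta^\dagger_{x\mu}\right)|0\rangle .
\label{product}
\end{equation}
It has filling $\nu$, and its translate by $n$ is $\Omega_{u_n\psi}$, where
$(u_n\psi)(x+n)=e^{2\pi i\,n\cdot Ax}\psi(x)$. A normalized function $\varphi$ on
$\Lambda_L$ defines a normalized pair function with
$B^\dagger=2s^{-1/2}\sum_{x,\mu}\varphi(x)\eta^\dagger_{x\mu}$. In the state
(\ref{product}),
\begin{equation}
\langle B^\dagger B\rangle\ge|\langle B\rangle|^2
=s\nu(1-\nu)\,|\langle\varphi|\psi\rangle|^2 .
\label{test}
\end{equation}

Take $A$ and $S$ from (\ref{gauge}), and let ${\bf 1}_L$ be the indicator
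function of $\Lambda_L$. Put $\psi=\sum_{m\in\Z^d}e^{i\chi_m}u_{Lm}{\bf 1}_L$,
with independent uniformly distributed phases $\chi_m$. The distribution of
$\psi$ is unchanged by constant phase factors and by the $u_{Lm}$. Averaging the
state $\Omega_{u_n\psi}$ over the phases and over $n$ modulo $L$ therefore gives
an invariant state. We test it with $\varphi=L^{-d/2}{\bf 1}_L$. In the average
of $|\langle\varphi|u_n\psi\rangle|^2$ over the phases, cross terms between
different $m$ vanish. For $n\in S$, the term $m=0$ alone is
\[
L^{-d}\Big|\sum_{x\in\Lambda_L\cap(\Lambda_L-n)}e^{2\pi i\,n\cdot Ax}\Big|^2
\ge L^{-d}\Big(\frac56L^d\cos\frac\pi3\Big)^2\ge\frac{L^d}6 .
\]
The points of $S$ are distinct modulo $L$, and each has weight $L^{-d}$. By
(\ref{test}), $\lambda_L\ge s\nu(1-\nu)|S|/6$. This completes the proof of
(\ref{main}).

To see what (\ref{main}) says about the field, let $\alpha=\Theta_{jk}$ be the
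flux through any one face, and put
\[
D_L(\alpha)=\min_{m\ge1}\left(m+L^2\dz{m\alpha}\right),
\]
where $m$ runs over the positive integers. Then every invariant state, in any
dimension, satisfies
\begin{equation}
\lambda_L\le C_d\,\frac{(1-\nu)N_L}{D_L(\alpha)}+10 .
\label{dioph}
\end{equation}

To derive this, fix all coordinates of $n$ except $n_j$ and $n_k$ in the
definition of $R_L$. The conditions on $(\Theta n)_j$ and $(\Theta n)_k$ confine
$n_k$ and $n_j$, respectively, to sets whose differences lie in
$I=\{m:|m|\le2L,\ \dz{m\alpha}\le2/L\}$. Hence $R_L\le(2L+1)^{d-2}|I|^2$. Now
$|I|$ is at most the number of points in the disc of radius $3$ of the planar
lattice $\{(m/L,L(m\alpha-m')):m,m'\in\Z\}$, which has covolume one. Its shortest
nonzero vector has length $\epsilon<2$ by Minkowski's theorem. This vector has
$m\ne0$ because $L\ge3$, so $D_L\le\sqrt2L\epsilon$. The lattice consists of
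rows $1/\epsilon$ apart, with spacing $\epsilon$ along each row. Thus
$|I|\le(6\epsilon+1)(6/\epsilon+1)\le150L/D_L$, and (\ref{dioph}) follows.

For $d=2$ the bound (\ref{dioph}) has the right order for every $\alpha$ and
$L$. Indeed, if $m$ realizes the minimum in $D_L$, all $n=m(l_1,l_2)$ with
integers $|l_1|,|l_2|\le L/D_L$ are counted in $R_L$, so that
$R_L\ge(L/D_L)^2$.

If $\alpha$ is irrational, then $D_L(\alpha)\to\infty$, which proves the second
line of (\ref{limit}). An irrational flux stays irrational when the cell is
enlarged, so no periodic state of any period has ODLRO. For the golden mean, or
any other badly approximable $\alpha$, $D_L$ is of order $L$, and in two
dimensions $\lambda_L^{\max}$ is of order $\sqrt{N_L}$.

Suppose next that $\lambda_L\ge fN_L+10$ in a single box. By (\ref{dioph}) there
is an integer $m\le C_d/f$ with $\dz{m\alpha}\le C_d/(fL^2)$. If the field is
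weak, $|\alpha|\le f/(2C_d)$, then $\dz{m\alpha}=m|\alpha|$, and therefore
\begin{equation}
L^2|\alpha|\le C_d/f .
\label{meissner}
\end{equation}
The left side is the number of flux quanta through a whole cross section of the
box, and the right side does not depend on $L$. This is the Meissner effect in
a finite region. In the thermodynamic limit, a nonzero rational $\alpha$ has
$q\ge1/|\alpha|$, so (\ref{limit}) bounds the condensate fraction by
$(1-\nu)|\alpha|$. For a field of $10^4$~G and a face of area $1$~\AA$^2$, this
is less than $5\times10^{-6}$. A larger condensate must expel the field or break
the translation symmetry, as a vortex lattice does.

The condition of Ref.~\cite{pwg} is $q=1$. By (\ref{limit}), it holds as soon as
$f=\limsup\lambda_L/N_L$ exceeds $(1-\nu)/2$. It also holds for any $f>0$ if
there is a single condensate. More generally, suppose that $f>0$, so that
$\Theta$ is rational, and that the $(g+1)$th largest eigenvalue of $\rho_2$ is
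$o(N_L)$. Then (\ref{P}) gives
$\lambda_L\le g\kappa_\ell\lambda_{L+\ell}+o(N_L)$. Hence $g\kappa_\ell\ge1$ for
all $\ell$, and $q\le g$.

The canonical ensemble on a finite torus is covered as well, whenever the
$\tau_j$ are defined there and commute with $H$. Taking determinants shows that
$\Theta$ is then rational. The average (\ref{P}) does not enlarge the system, so
we may let $\ell\to\infty$ at once. Since $\Theta n/2\in\Z^d$ implies
$\Theta n\in\Z^d$, both $\|P\|$ and $\|K\|$ are at most $1/q$ in the limit.
Inequality (\ref{fermi}) then bounds every eigenvalue of $\rho_2$ by
$(1-\nu)N/q+10$, at any temperature. This is the special case that can also be
obtained from Ref.~\cite{reuvers}.

It remains to show that the value $(1-\nu)/q$ in (\ref{limit}) is reached. It is
reached by a ground state of a finite-range hamiltonian, similar to the
zero-field models with $\eta$ pairing ground states \cite{eks}. Let $\Theta$ be
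rational. In the coordinates of (\ref{frob}), choose
$n\cdot Ax=\sum_i(p_i/q_i)n_{2i-1}x_{2i}$. Let $\Gamma$ be the sublattice, of
index $q$, on which $q_i$ divides $n_{2i-1}$ for all $i$. Then $z\cdot Ax$ is an
integer for $z\in\Gamma$ and $x\in\Z^d$. Take
\[
\psi(x)=e^{i\chi(x)}e^{2\pi i\,x\cdot Ax},
\]
where $\chi$ is constant on each coset of $\Gamma$, with independent uniformly
distributed values. The map $u_n$ replaces $\chi(x)$ by
$\chi(x-n)-2\pi x\cdot An$, which modulo $2\pi$ has the same distribution. The
average of the states $\Omega_\psi$ is therefore invariant. In (\ref{test}) we
take $\varphi$ proportional to $e^{2\pi i\,x\cdot Ax}$ on $\Gamma\cap\Lambda_L$
and zero elsewhere. We find
\[
\lambda_L\ge s\nu(1-\nu)\,|\Gamma\cap\Lambda_L|=\frac{1-\nu}{q}\,N_L\,(1+o(1)),
\]
which completes the proof of (\ref{limit}).

To write the hamiltonian, let $z$ run over a basis of $\Gamma$ and put
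\begin{gather}
H_\Gamma=\sum_{x,z,\mu}Q_{xz\mu}^\dagger Q_{xz\mu},\\
Q_{xz\mu}=\eta_{x+z,\mu}(1-\eta^\dagger_{x\mu}\eta_{x\mu})
-e^{2\pi i\,x\cdot Az}\,\eta_{x\mu}(1-\eta^\dagger_{x+z,\mu}\eta_{x+z,\mu}).
\nonumber
\end{gather}
The translation by $n$ sends $Q_{xz\mu}$ to $Q_{x+n,z\mu}$ up to a phase, so
$H_\Gamma$ is invariant. It also conserves the electron number. Since
$\psi(x+z)=e^{2\pi i\,x\cdot Az}\psi(x)$, every $Q_{xz\mu}$ annihilates
$\Omega_\psi$, which is thus a ground state. ODLRO and magnetic translation
symmetry are therefore compatible with every rational flux, and by themselves
they do not imply $q=1$.

In summary, we have found the largest eigenvalue of $\rho_2$ that magnetic
translation symmetry allows, up to constants in every finite box and exactly in
the thermodynamic limit. The Meissner effect follows in the quantitative form
(\ref{meissner}), with no assumption on the number or the shape of the
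condensates. Some symmetry hypothesis is necessary, since each state
(\ref{product}) has $\lambda_L\ge(1-\nu)N_L$ whatever the flux. The states that
reach the lower bound in (\ref{main}) depend on $L$, and $H_\Gamma$ contains
pair hopping terms. We leave open how closely the equilibrium states of
(\ref{ham}) with a pure density interaction can approach these bounds.

\end{document}
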